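\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\hKO}{\widehat{\mathrm{KO}}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\hPh}{\widehat{\mathrm{Ph}}}
\newcommand{\hA}{\widehat{\mathbb A}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\EM}{\mathcal H}
\newcommand{\DB}{\cup_{\rm DB}}

\title{Differential KO-theory: \\ Short proofs of Riemann-Roch and of the geometric differentials}
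\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Riemann-Roch theorem of Grady and Sati in differential KO-theory.
It applies to classes of any degree and to any choice of differential Thom classes. The topological
content of the theorem is proved along the way, and comes down to the fact that an even sphere has
nonzero Euler number. We also give a short proof of the other main result of Grady and Sati, which
identifies the differentials on closed forms in the Atiyah-Hirzebruch spectral sequence (AHSS).
Both arguments use the fiber of the map from differential to topological cohomology.
\end{abstract}

\tableofcontents

\section{Introduction}

Grady and Sati \cite{GS} developed the Hopkins-Singer refinement $\hKO$ of real K-theory and
singled out two main results. The first is a Riemann-Roch theorem \cite[\S4.3]{GS}: for a proper
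Spin map $f:W\to M$ and a real vector bundle $E\to W$ with connection, the two sides of the
classical formula
\begin{equation}\label{eq-intro}
\Ph(f_!E)\cdot \hat A(TM)=f_*\big(\Ph(E)\cdot \hat A(TW)\big)\;,
\end{equation}
when refined to differential cohomology, differ by the class $a(\eta)$ of a differential form. The second
\cite[\S5.3]{GS} computes the differentials $d_{4k}$ on closed forms in the AHSS for $\hKO$.
Our purpose is to prove both as directly as possible. No lemma of \cite{GS} is used, only its definitions.

\medskip
The derivation of the Riemann-Roch theorem in \cite{GS} works with differential classes throughout.
It passes through a relative model for bundles with connection, a classification of differential Thom
classes, a Thom injection, a projection formula in Deligne cohomology, and the Nash embedding
theorem. It also quotes the topological theorem and the formula for the character of the topological Thom
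class. We replace all of this by two observations.
\begin{enumerate}[{\bf (i)}]
\item The classes $a(\eta)$ are exactly those that vanish under the map $\cI$ to topological cohomology.
Every operation in the statement covers its topological counterpart, so only \eqref{eq-intro} has to be proved.
\item The heart of \eqref{eq-intro} is the character of the Thom class of a Spin bundle $V$. Restriction to
the zero section computes it only after multiplication by the Euler class. But a stable characteristic class
does not distinguish $V$ from the vertical tangent bundle of the sphere bundle $S(V\oplus\RR)$, and the
Euler class of the latter integrates to $2$ along the fibers. So the Euler class can be cancelled.
\end{enumerate}
The second step takes the place of the usual appeal to the cohomology ring of $B\mathrm{Spin}$ or to the
splitting principle (see \cite[Ch.~V]{Ka}, \cite[Ch.~III]{LM}), and of the superconnection calculation
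of \cite{MQ}.

\medskip
For the differentials, the argument of \cite{GS} approximates products of Eilenberg-MacLane spaces by
manifolds, classifies the possible natural operations, and fixes a constant by testing on spheres. We
note instead that the fiber of $\cI$ is a sum of truncated de Rham complexes. The spectral sequence of
each summand has two rows, and its one higher differential is the \v{C}ech-de Rham isomorphism. Mapping
it into the AHSS for $\hKO$ gives the formula, including the constant.

\medskip
\noindent{\bf Earlier work.}
Formula \eqref{eq-intro} is due to Atiyah and Hirzebruch \cite{AH}\cite{Hi}, and our passage from Thom
classes to pushforwards is the classical one (see also \cite{Dy}). The tools in {\bf (ii)} are classical as well.
Integration against the vertical Euler class goes back to \cite{BH} and describes the transfer of
\cite{BG}. The bundle $S(V\oplus\RR)$ with its half-spinor bundles has long been used in this subject,
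for instance in vector bundle modification (see \cite{BvE}). We claim only the shorter route, not these tools.

\medskip
Differential Thom classes and pushforwards for general theories are treated in \cite{HS}\cite{Bu}.
For submersions in complex K-theory, Riemann-Roch theorems without an undetermined form are proved in
\cite{BS}\cite{FL}\cite{Ho}, and the exact sequence in {\bf (i)} is a standard tool there. Other models of
$\hKO$ appear in \cite{GY}\cite{BE}\cite{Su}, the last two with analytic pushforwards. We do not reprove
any of these analytic results. The \v{C}ech-de Rham computation is Weil's \cite{We}, and the corresponding
differential for Deligne cohomology was found in \cite[Proposition 22]{GS0}. Our contribution there is to
transport it to $\hKO$ along the fiber of $\cI$.

\medskip
Section \ref{Sec-rec} fixes notation and states the standard facts that we use. In Section \ref{Sec-RR} we
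compute the character of the Thom class and prove the Riemann-Roch theorem. Section \ref{Sec-AHSS},
which is independent of Section \ref{Sec-RR}, treats the differentials.

\section{Recollections on KO-theory and its refinement}\label{Sec-rec}

Manifolds are smooth and finite-dimensional, and need not be compact.

\subsection{The Pontrjagin character and Thom classes}

Let $\alpha\in\pi_4\KO$ and $\beta\in\pi_8\KO$ be the usual generators, with $\alpha^2=4\beta$. Put
$v=\alpha/2$, of cohomological degree $-4$, so that $\pi_*\KO\otimes\QQ=\QQ[v^{\pm1}]$ and $\beta=v^2$.
We abbreviate $H^*(X)=H^*(X;\QQ[v^{\pm1}])$ and $\Lambda=\RR[v^{\pm1}]$. Degrees are total degrees
whenever the coefficients are periodic.

\medskip
The Pontrjagin character $\Ph:\KO^*\to H^*$ is rationalization. It is a map of ring spectra, so it is
multiplicative, is natural for pairs, and commutes with suspension. On a real vector bundle it is
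$\Ph(E)=\sum_k{\rm ch}_{2k}(E\otimes\CC)\,v^k$. By Bott periodicity,
\begin{equation}\label{eq-lattice}
\Ph(\pi_{4k}\KO)=\epsilon_k\ZZ\,v^k\;,\qquad
\epsilon_k=\begin{cases}1 & k\text{ even},\\ 2 & k\text{ odd}.\end{cases}
\end{equation}
The class $\hat A(V)=\sum_k\hat A_k(V)v^k\in H^0(X)$ belongs to the series
$\prod_j\frac{x_j/2}{\sinh(x_j/2)}$. It is invertible, takes Whitney sums to products, and equals $1$ on
trivial bundles.

\medskip
\noindent{\bf Thom classes.} Let $\pi:V\to X$ be a Spin bundle whose rank $r$ is a positive multiple of $8$,
with real half-spinor bundles $S^\pm(V)$. We use the following facts (see \cite{MS}\cite{ABS}\cite{LM}).
\begin{enumerate}[{\bf (T1)}]
\item The ordinary Thom class $u_V\in H^r(V,V\setminus0)$ gives an isomorphism
$y\mapsto\pi^*y\cdot u_V$. Its restriction to the zero section is the Euler class $e(V)$.
\item The Atiyah-Bott-Shapiro class $U_V\in\KO^r(V,V\setminus0)$ is $\beta^{-r/8}$ times the difference
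class of Clifford multiplication $\pi^*S^+(V)\to\pi^*S^-(V)$. In particular, its restriction to the zero section is
$\beta^{-r/8}(S^+(V)-S^-(V))$.
\item Both classes are natural in $V$. Replacing $V$ by $V\oplus\RR^8$ replaces each by its eightfold suspension.
\end{enumerate}
We also use Chern-Weil theory, in which the Pfaffian represents $e(V)$ \cite[Appendix C]{MS}. Rational
cohomology injects into de Rham cohomology, so identities can be checked in the latter.

\subsection{Differential refinements}

Let $\EM$ denote the Eilenberg-MacLane functor from complexes to spectra, and let $\sigma^{\geq i}$ denote
the subcomplex of elements of degree at least $i$. For $h=\KO$ or $h=H$, the differential theory is
$\widehat h^i(X)=\pi_{-i}\widehat h_i(X)$, where the sheaf of spectra $\widehat h_i$ is the homotopy pullback
\begin{equation}\label{eq-square}
\vcenter{\xymatrix{
\widehat h_i\ar[r]^-{\cR}\ar[d]_-{\cI} & \EM\big(\sigma^{\geq i}\Omega^*(-;\Lambda)\big)\ar[d]\\
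h\ar[r] & \EM\big(\Omega^*(-;\Lambda)\big)
}}
\end{equation}
(see \cite{HS}\cite{Bu}\cite[\S3.2]{GS}). The projection $\cI$ is natural and multiplicative. The inclusion of
its fiber is denoted by $a$, and $\cR\circ a=d$. For $h=H$ one obtains periodic rational Deligne cohomology
with its product $\DB$, and the sequence
\begin{equation}\label{eq-exact}
\Omega^{i-1}(X;\Lambda)\xrightarrow{\;a\;}\widehat H^i(X)\xrightarrow{\;\cI\;}H^i(X)\longrightarrow0
\end{equation}
is exact (see also \cite[Theorems 1.1 and 1.11]{CS}).

\begin{definition}[Lifts]
A differential class $\hat c$ \emph{lifts} $c$ if $\cI(\hat c)=c$. A map $\hat\varphi$ between differential
cohomology groups \emph{lifts} a map $\varphi$ between the topological ones if
$\cI\circ\hat\varphi=\varphi\circ\cI$.
\end{definition}

\section{The Riemann-Roch theorem}\label{Sec-RR}

\subsection{The character of the Thom class}

In this subsection all bundles are Spin bundles over manifolds, of a fixed rank $r=2m$ which is a positive
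multiple of $8$.

\begin{lemma}[Cancelling the Euler class]\label{lem-cancel}
Suppose that each $V\to X$ is assigned a class $\delta(V)\in H^*(X)$ which is natural under pullback and
depends only on the isomorphism class of the Spin bundle $V\oplus\RR^8$. If $e(V)\,\delta(V)=0$ for every
$V$, then $\delta(V)=0$ for every $V$.
\end{lemma}

\begin{proof}
Let $q:S(V\oplus\RR)\to X$ be the unit sphere bundle and $T$ its vertical tangent bundle. The outward
normal gives an isomorphism $T\oplus\RR\cong q^*V\oplus\RR$. Give $T$ the Spin structure that makes this
an isomorphism of Spin bundles. Then $\delta(T)=q^*\delta(V)$. The fiber $S^r$ has Euler number $2$, so
integration along the fibers gives
\[
0=q_*\big(e(T)\,\delta(T)\big)=q_*\big(e(T)\big)\,\delta(V)=2\,\delta(V)\;.\qedhere
\]
\end{proof}

\begin{proposition}[Character of the Thom class]\label{prop-thom}
We have $\Ph(U_V)=\pi^*\hat A(V)^{-1}\cdot u_V$.
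\end{proposition}

\begin{proof}
By {\bf (T1)} there is a unique $\rho(V)\in H^0(X)$ with $\Ph(U_V)=\pi^*\rho(V)\cdot u_V$. By {\bf (T3)},
$\rho$ is natural and $\rho(V\oplus\RR^8)=\rho(V)$. Restricting to the zero section gives
\begin{equation}\label{eq-zero}
e(V)\,\rho(V)=v^{-r/4}\,\Ph\big(S^+(V)-S^-(V)\big)\;.
\end{equation}

To compute the right side, let $B\in\mathfrak{so}(2m)$ be block diagonal with rotation parameters
$x_1,\dots,x_m$. On complex spinors, $\sqrt{-1}\,B$ acts as $\frac12\sum_jx_jJ_j$, where
$J_j=\sqrt{-1}\,e_{2j-1}e_{2j}$. The $J_j$ are commuting involutions, each of the $2^m$ patterns of
eigenvalues occurs once, and their product is the grading operator. Hence the supertrace is
\[
{\rm str}\exp(\sqrt{-1}\,B)=\prod_{j=1}^m\big(e^{x_j/2}-e^{-x_j/2}\big)
={\rm Pf}(B)\prod_{j=1}^m\frac{\sinh(x_j/2)}{x_j/2}\;.
\]
Since $m$ is even, the sign convention for the $x_j$ does not matter. Every element of $\mathfrak{so}(2m)$
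is conjugate to such a $B$, so this is an identity of invariant power series. Substituting the curvature of $V$
divided by $2\pi$ shows that the right side of \eqref{eq-zero} is $e(V)\hat A(V)^{-1}$.
Now apply Lemma \ref{lem-cancel} to $\delta=\rho-\hat A^{-1}$.
\end{proof}

\subsection{Pushforward and Riemann-Roch}

Let $f:W\to M$ be a proper smooth map with a Spin structure on $f^*TM-TW$. This is the orientation that the
pushforward of \cite[\S4.3]{GS} requires. Put $\ell=\dim W-\dim M$, and choose an embedding
$\iota:W\to\RR^n$ with $n-\ell$ a positive multiple of $8$. Since $f$ is proper, $(f,\iota)$ embeds $W$ as
a closed submanifold of $M\times S^n$, where $S^n=\RR^n\cup\{\infty\}$. Its normal bundle $\pi:N\to W$ is
a Spin bundle of rank $n-\ell$, and
\begin{equation}\label{eq-normal}
TW\oplus N\cong f^*TM\oplus\RR^n\;.
\end{equation}
Identify $N$ with an open tubular neighborhood of $W$ in $M\times\RR^n$. For $h=\KO$ or $H$, excision,
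restriction and desuspension give the Pontrjagin-Thom map
\[
\tau:h^i(N,N\setminus W)\cong h^i\big(M\times S^n,(M\times S^n)\setminus W\big)
\longrightarrow h^i(M\times S^n,M\times\infty)\cong h^{i-n}(M)\;.
\]
The topological pushforwards are
\[
f_!(x)=\tau(\pi^*x\cdot U_N)\quad\text{for }x\in\KO^*(W)\;,\qquad
f_*(y)=\tau(\pi^*y\cdot u_N)\quad\text{for }y\in H^*(W)\;.
\]
Each arrow in $\tau$ commutes with $\Ph$ and is $h^*(M)$-linear. The projection $N\to M$ is homotopic to
$f\circ\pi$, by shrinking the fibers of $N$. Therefore
\begin{equation}\label{eq-proj}
f_*(f^*z\cdot y)=z\cdot f_*(y)\qquad\text{for }z\in H^*(M)\;.
\end{equation}

\begin{theorem}[Riemann-Roch for arbitrary lifts]\label{thm-RR}
Let $\hat f_!$, $\hat f_*$ and $\hPh$ be any lifts of $f_!$, $f_*$ and $\Ph$, and let $\hA_M$ and $\hA_W$ be
any lifts of $\hat A(TM)$ and $\hat A(TW)$. For every $\hat x\in\hKO{}^i(W)$ there is a form
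$\eta\in\Omega^{i-\ell-1}(M;\Lambda)$ such that
\[
\hPh(\hat f_!\hat x)\DB\hA_M=\hat f_*\big(\hPh(\hat x)\DB\hA_W\big)+a(\eta)\;.
\]
\end{theorem}

\begin{proof}
Put $x=\cI(\hat x)$. By Proposition \ref{prop-thom},
\[
\Ph(f_!x)=\tau\big(\pi^*\Ph(x)\cdot\Ph(U_N)\big)=f_*\big(\Ph(x)\cdot\hat A(N)^{-1}\big)\;.
\]
By \eqref{eq-normal} we have $f^*\hat A(TM)\cdot\hat A(N)^{-1}=\hat A(TW)$. Multiplying by $\hat A(TM)$ and
using \eqref{eq-proj} therefore gives
\[
\Ph(f_!x)\cdot\hat A(TM)=f_*\big(\Ph(x)\cdot\hat A(TW)\big)\;.
\]
This says that $\cI$ annihilates $\hPh(\hat f_!\hat x)\DB\hA_M-\hat f_*\big(\hPh(\hat x)\DB\hA_W\big)$.
By \eqref{eq-exact}, that class is of the form $a(\eta)$.
\end{proof}

\begin{corollary}[The Riemann-Roch theorem of Grady and Sati]\label{cor-GS}
Let $g$ and $g'$ be Riemannian metrics on $W$ and $M$, and let $(E,\nabla_E)$ be a real vector bundle with
connection on $W$. With the differential pushforwards, characters and Levi-Civita connections of \cite{GS},
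there is a form $\eta\in\Omega^{-\ell-1}(M;\Lambda)$ such that\,\footnote{The degree of $\eta$ is written as
$-1$ in \cite{GS}. When $4$ divides $\ell$, the two agree by periodicity.}
\[
\hPh\big(\hat f_!\,\widehat{\rm cyc}(E,\nabla_E)\big)\DB\hA(TM,\nabla_{g'})
=\hat f_*\Big(\hPh\big(\widehat{\rm cyc}(E,\nabla_E)\big)\DB\hA(TW,\nabla_{g+f^*g'})\Big)+a(\eta)\;.
\]
\end{corollary}

\begin{proof}
Take $\hat x=\widehat{\rm cyc}(E,\nabla_E)\in\hKO{}^0(W)$. The other ingredients are lifts by their
definitions. The map $\hPh$ is induced by a map of squares \eqref{eq-square} which is $\Ph$ at the lower
left corner. The class $\hA(V,\nabla)$ is the $\hat A$-polynomial in lifts of the Pontrjagin classes. Each
differential pushforward is a composite of three maps:
\begin{itemize}
\item pullback to $N$ and multiplication by a differential Thom class, which means a lift of $U_N$ or $u_N$;
\item pullback along the collapse map;
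\item differential desuspension, induced by a map of squares \eqref{eq-square} which is ordinary
desuspension at the lower left corner.
\end{itemize}
As $\cI$ is natural and multiplicative, the composites lift $f_!$ and $f_*$.
\end{proof}

\begin{remark}[The form $\eta$]
Since $\cI$ is surjective and $\cI\circ a=0$, Theorem \ref{thm-RR} implies the topological theorem in turn.
This is why we have proved the latter instead of quoting it. The form $\eta$ is unique modulo closed forms
with rational periods. As in \cite{GS}, the theorem does not identify it with an analytic eta form.
\end{remark}

\begin{remark}[The choice of differential Thom class]
The class distinguished in \cite[\S4.2]{GS} is built on the assertion that Clifford multiplication intertwines
the pulled-back spinor connections on the unit sphere bundle. Over a point these connections are trivial
while Clifford multiplication is not constant, so an adjustment is needed. For example, away from the zero
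section one can replace the connection on $\pi^*S^-$ by the one transported from $\pi^*S^+$, using a cutoff
function. Theorem \ref{thm-RR} holds whichever adjustment is made.
\end{remark}

\section{The geometric differentials in the AHSS}\label{Sec-AHSS}

\subsection{The fiber of $\cI$ and the $E_2$-page}

Fix a good open cover $\cU$ of a compact manifold $M$. For a presheaf of spectra $F$, the skeleta of the
\v{C}ech nerve give a spectral sequence, natural in $F$, with
\[
E_1^{s,t}=\check C^s(\cU;\pi_{-t}F)\;,\qquad d_r:E_r^{s,t}\longrightarrow E_r^{s+r,\,t-r+1}\;.
\]
When $F=\EM(C)$ for a presheaf of complexes $C$, this is the spectral sequence of the double complex
$\check C^*(\cU;C)$, filtered by \v{C}ech degree. When $F=\hKO_0$, it is the AHSS of \cite[\S5.2]{GS}.

\medskip
By \eqref{eq-square}, the fiber of $\cI:\hKO_0\to\KO$ is $\EM$ of the quotient
$\Omega^*(-;\Lambda)/\sigma^{\geq0}$, shifted by one degree. Sorting by powers of $v$, this complex is
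$\bigoplus_{k\geq1}C_k$, where
\[
C_k=\big(\Omega^0\to\Omega^1\to\cdots\to\Omega^{4k-1}\big)\,v^k
\qquad\text{in degrees }1-4k,\dots,0\;.
\]
Write $a_k:\EM(C_k)\to\hKO_0$ for the restriction of $a$ to a summand. On a contractible open set $O$, the
Poincar\'e lemma shows that $C_k(O)$ has just two cohomology groups. They are $\RR v^k$ in degree $1-4k$, and
$\Omega^{4k-1}(O)/{\rm im}(d)$ in degree $0$. We identify the second with $\Omega^{4k}_{\rm cl}(O)$ by $d$.

\begin{lemma}[Two rows of the AHSS]\label{lem-rows}
Let $O$ be contractible and $k\geq1$.
\begin{enumerate}[{\bf (i)}]
\item The curvature identifies $\pi_0\hKO_0(O)$ with $\ZZ\oplus\bigoplus_{j\geq1}\Omega^{4j}_{\rm cl}(O)$,
and on $\pi_0$ the map $a_k$ is the inclusion of $\Omega^{4k}_{\rm cl}(O)$.
\item On $\pi_{4k-1}$ the map $a_k$ induces an isomorphism $\RR/\epsilon_k\ZZ\cong\pi_{4k-1}\hKO_0(O)$.
\end{enumerate}
\end{lemma}

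\begin{proof}
The long exact homotopy sequence of $\cI$ contains the two pieces
\[
\ZZ/2\to\bigoplus_{j\geq1}\Omega^{4j}_{\rm cl}(O)\xrightarrow{\;a\;}\pi_0\hKO_0(O)\to\ZZ\to0\;,
\qquad
\pi_{4k}\KO\xrightarrow{\;\Ph\;}\RR v^k\xrightarrow{\;a\;}\pi_{4k-1}\hKO_0(O)\to0\;,
\]
where we used $\pi_{4k-1}\KO=0$. The map from $\ZZ/2$ to a real vector space is zero. Part {\bf (i)} follows,
since $\cR\circ a=d$ and the $0$-form component of the curvature is the rank. Part {\bf (ii)} follows from
\eqref{eq-lattice}.
\end{proof}

Thus $E_2^{0,0}$ consists of the closed forms $\omega_0+\omega_4+\omega_8+\cdots$ on $M$ with $\omega_0$
integer-valued, and
\begin{equation}\label{eq-row}
E_2^{4k,\,1-4k}\cong H^{4k}(M;\RR/\epsilon_k\ZZ)\cong H^{4k}(M;\RR/\ZZ)=H^{4k}(M;U(1))\;.
\end{equation}
The second isomorphism is division by $\epsilon_k$. It measures the coefficients against the generator
$\beta^j$ or $\alpha\beta^j$ of $\pi_{4k}\KO$, as is done in \cite[\S3.4]{GS}.

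\subsection{The differential $d_{4k}$}

We write $D=\check\delta+(-1)^sd$ for the \v{C}ech-de Rham differential in \v{C}ech degree $s$. Because of the
shift, the total differential of $\check C^*(\cU;C_k)$ is then $-D$.\footnote{Other sign conventions compose
\eqref{eq-row} with inversion in $U(1)$, as does changing the sign of the generator of $\pi_{4k}\KO$.}

\begin{theorem}[The differentials on closed forms]\label{thm-d}
Let $k\geq1$, and let $\omega=\omega_{4k}+\omega_{4k+4}+\cdots\in E_2^{0,0}$. Then $d_r\omega=0$ for
$2\leq r<4k$. The class
\[
[\omega_{4k}] \bmod\ZZ\quad(k\text{ even})\;,\qquad\qquad
\tfrac12[\omega_{4k}] \bmod\ZZ\quad(k\text{ odd})
\]
in $H^{4k}(M;U(1))$ survives to $E_{4k}^{4k,\,1-4k}$, and its image there is $d_{4k}\omega$.
\end{theorem}

\begin{proof}
Fix $j\geq k$ and put $n=4j$. The spectral sequence of $C_j$ has only the rows $0$ and $1-n$. So its only
differential after $d_1$ is $d_n$, and
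\[
E_n^{0,0}=\Omega^n_{\rm cl}(M)\;,\qquad E_n^{n,\,1-n}=\check H^n(\cU;\RR)\;.
\]
By the \v{C}ech-de Rham theorem \cite{We}\cite[\S8]{BT}, there are a cocycle $c\in\check C^n(\cU;\RR)$
representing $[\omega_n]$ and a cochain $b=b_0+\dots+b_{n-1}$, with $b_s\in\check C^s(\cU;\Omega^{n-1-s})$,
such that
\[
Db=\omega_n-c\;.
\]
In \v{C}ech degree $0$ this reads $db_0=\omega_n$, so $b_0$ represents $\omega_n$ in $E^{0,0}$. In $C_j$ the
$n$-forms have been set to zero, so there $-Db=c$. Hence $d_n\omega_n=[c]=[\omega_n]$.

Now apply the map of spectral sequences induced by $a_j$. By Lemma \ref{lem-rows}, it sends $\omega_n$ to
$\omega_n$ and reduces $[\omega_n]$ modulo $\epsilon_j\ZZ$. So in the AHSS for $\hKO_0$ both classes survive
to the $E_n$-page, and $d_n$ carries the first to the second. In particular $d_r\omega_{4j}=0$ for $2\leq r<4j$.
Summing over the finitely many components of $\omega$, we find that $d_r\omega=0$ for $2\leq r<4k$ and that
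$d_{4k}\omega=d_{4k}\omega_{4k}$. Under \eqref{eq-row}, this is the image of
$\epsilon_k^{-1}[\omega_{4k}]\bmod\ZZ$.
\end{proof}

\begin{remark}[Scope]
The cases $k$ even and $k$ odd are the two parts of the theorem on $d_{4k}$ in \cite[\S5.3]{GS}. The
differentials between the rows $t\neq0$ are topological cohomology operations. They are not needed above,
and we do not revisit them.
\end{remark}

\end{document}
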